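\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\e}{\mbox{\rm e-dim}\,}

\begin{document}

\title[On finite-dimensional maps with arbitrary range]
{On finite-dimensional maps with arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite-dimensional maps, light maps, $C$-space}
\subjclass{Primary: 54F45; Secondary: 55M10, 54C10.}

\begin{abstract}
We settle the question whether the theorems of Pasynkov and Toru\'nczyk
on $n$-dimensional maps need any assumption on the range. If $n\geq 2$,
they need none: for every closed $n$-dimensional map $f\colon X\to Y$ of
metrizable spaces, the maps $g\colon X\to\I^n$ with $\dim(f\times g)=0$
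are uniformly dense, and for each $k<n$ the removal of a suitable
$F_\sigma$-set of dimension $\leq k$ leaves fibers of dimension
$\leq n-k-1$. If $n=1$, each of the two theorems holds for all perfect
maps onto a metrizable space $Y$ if and only if $Y$ is a $C$-space. In
particular, both fail for a $1$-dimensional map of a metric compactum
onto the Hilbert cube. This also answers Uspenskij's question on
approximation by simplicial maps.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, spaces are metrizable, maps are continuous and $\I=[0,1]$.
The dimension $\dim f$ of a map is the supremum of the covering
dimensions of its fibers, and $f$ is \emph{light} if $\dim f\leq 0$. We
write $f\times g$ for the map $x\mapsto(f(x),g(x))$. Our subject is the
following pair of theorems from \cite{tv}.

\begin{thm}[Tuncali--Valov]\label{tv1}
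Suppose that $f\colon X\to Y$ is a closed surjection, $\dim f=n$ and $Y$
is a $C$-space. Then the maps $g\colon X\to\I^n$ for which $f\times g$
is light are uniformly dense in $C(X,\I^n)$. When $f$ is
$\sigma$-perfect, they form a dense $G_\delta$-set in the source
limitation topology.
\end{thm}

\begin{thm}[Tuncali--Valov]\label{tv2}
Suppose that $f\colon X\to Y$ is a $\sigma$-closed surjection,
$\dim f=n$, $Y$ is a $C$-space and $0\leq k\leq n-1$. Then $X$ contains
an $F_\sigma$-set $A_k$ with $\dim A_k\leq k$ and
$\dim f|(X\setminus A_k)\leq n-k-1$.
\end{thm}

Here $Y$ is a \emph{$C$-space} \cite{ag} if, given open covers
$\omega_1,\omega_2,\dots$ of $Y$, one can choose for each $i$ a disjoint
open family refining $\omega_i$ so that the chosen families together
cover $Y$. A map $f\colon X\to Y$ is \emph{$\sigma$-closed}
(\emph{$\sigma$-perfect}) if $X$ has a countable closed cover $\{X_i\}$
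with all $f|X_i\colon X_i\to Y$ closed (perfect). Closed and perfect
maps are not required to be onto.

For finite-dimensional compacta, Theorem~\ref{tv1} is due to Pasynkov
\cite{p75,p96} and Theorem~\ref{tv2} to Toru\'nczyk \cite{to}. Maps
between $C$-compacta were treated independently by Turygin \cite{tu}.
The question whether any hypothesis on $Y$ is needed goes back to
\cite{p75}. It is recorded as open, even for compacta, in
\cite{le,ll,tv,tu,va}. The best results known to us for an unrestricted
range all lose one dimension. For an $n$-dimensional map $f$ of
compacta, Sternfeld \cite{st} found $g\colon X\to\I^n$ with
$\dim(f\times g)\leq 1$, and Levin \cite{le} found
$g\colon X\to\I^{n+1}$ with $f\times g$ light. Levin and Lewis \cite{ll}
obtained the expected bounds after replacing $X$ by $X\times\I$, and
Valov \cite{va} carried Levin's theorem over to non-compact spaces.

We answer the question for every $n$. The case $n=0$ is trivial, and for
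$n\geq 2$ the hypothesis on $Y$ can be dropped.

\begin{thm}\label{main1}
Let $n\geq 2$ and let $f\colon X\to Y$ be a map of metrizable spaces
with $\dim f\leq n$. Denote by $\mathcal G$ the set of all
$g\in C(X,\I^n)$ such that $f\times g$ is light. If $f$ is closed, then
$\mathcal G$ is uniformly dense in $C(X,\I^n)$. If $f$ is
$\sigma$-perfect, then $\mathcal G$ is a dense $G_\delta$-set in the
source limitation topology.
\end{thm}

\begin{thm}\label{main2}
Let $n\geq 2$ and let $f\colon X\to Y$ be a $\sigma$-closed map of
metrizable spaces with $\dim f\leq n$. If $0\leq k\leq n-1$, then $X$
contains an $F_\sigma$-set $A_k$ with $\dim A_k\leq k$ and
$\dim f|(X\setminus A_k)\leq n-k-1$.
\end{thm}

For $n=1$, on the contrary, the hypothesis cannot be weakened at all.

\begin{thm}\label{main3}
The following conditions are equivalent for a non-empty metrizable space
$Y$:
\begin{itemize}
\item[(a)] $Y$ is a $C$-space;
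\item[(b)] for every perfect surjection $f\colon X\to Y$ with $\dim f=1$
there is $g\colon X\to\I$ such that $f\times g$ is light;
\item[(c)] for every perfect surjection $f\colon X\to Y$ with $\dim f=1$
there is an $F_\sigma$-set $A\subset X$ such that $\dim A\leq 0$ and
$f|(X\setminus A)$ is light.
\end{itemize}
\end{thm}

Thus the theorems of Pasynkov and Toru\'nczyk fail for $1$-dimensional
maps of compacta onto the Hilbert cube, and the bounds of Sternfeld and
Levin are sharp for $n=1$ and for no larger $n$.

The paper is organized as follows. Section 2 contains the main tool for
the positive results, Theorem~\ref{tool}: if $n\geq 2$, a generic real
function lowers the dimension of a perfect $n$-dimensional map. Its
proof uses Levin's theorem as a general position principle. Subsets of
codimension $n$ in the fibers behave like curves, and a curve cannot
fill an open subset of an $n$-simplex when $n\geq 2$.
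Theorems~\ref{main1} and~\ref{main2} are deduced in Sections 3 and 4.
Theorem~\ref{main3} is proved in Section 5, where the decisive fact is
that commuting elements of a free group are powers of one element.
Section 6 collects some consequences, among them the answer to a
question of Uspenskij \cite{us}. Standard results of general topology
and dimension theory are taken from \cite{e1} and \cite{e2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functions lowering the dimension of a map}

Let $P$ be a compact convex set in a Euclidean space. For
$g\in C(X,P)$ and a continuous $\alpha\colon X\to(0,\infty)$ put
\[
B(g,\alpha)=\{g'\in C(X,P): |g'(x)-g(x)|<\alpha(x)\text{ for all }x\in X\}.
\]
These sets form a base of the \emph{source limitation topology}, which
is the topology we use unless another is named. It has the Baire
property and depends only on the topology of $P$; see
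\cite[Section 2]{tv}. A family of sets has \emph{order} $\leq m$ if no
point lies in more than $m$ of its members. Three standard facts will be
used repeatedly.

\begin{itemize}
\item[(F1)] If $g_0\in C(X,P)$, $A\subset X$ is closed and
$u\in C(A,P)$ satisfies $|u-g_0|<\alpha$ on $A$, then $u$ has an
extension in $B(g_0,\alpha)$.
\item[(F2)] For every open cover $\omega$ of $Y$ there are a locally
finite sequence of closed sets $Y_k$ covering $Y$ and disjoint open
families $\mu_k$ refining $\omega$ such that $Y_k\subset\bigcup\mu_k$.
\item[(F3)] If $\omega$ is an open cover of $Y$ and $E\subset Y$ has a
disjoint relatively open cover refining $\omega$, then $E$ is covered by
a disjoint family of open subsets of $Y$ refining $\omega$.
\end{itemize}
For (F1), extend $u$ arbitrarily and combine the extension with $g_0$ by
means of a Urysohn function. For (F2), take a $\sigma$-discrete open
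refinement $\bigcup_k\mu_k$ and shrink the countable cover
$\{\bigcup\mu_k\}$. For (F3), replace each relatively open set $V$ by
the intersection of $\{y:d(y,V)<d(y,E\setminus V)\}$ with a member of
$\omega$ containing $V$.

In the rest of this section $f\colon X\to Y$ is a perfect map. Then
$f\times g$ is perfect for every $g\in C(X,P)$. Consequently, every
neighborhood of the fiber $(f\times g)^{-1}(y,z)$ contains the preimage
of a product neighborhood of $(y,z)$.

Call a property of compact subsets of $X$ \emph{stable} if the empty set
has it and every compact set having it has a neighborhood all of whose
compact subsets have it. Fix a metric on $X$. The main example is the
property
\[
\mathcal P(m,\varepsilon):\quad
\begin{array}{l}
F\text{ is covered by a family of order }\leq m+1\text{ consisting}\\
\text{of open subsets of }X\text{ of diameter }<\varepsilon.
\end{array}
\]
A compact set $F$ has dimension $\leq m$ if and only if it has
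$\mathcal P(m,1/j)$ for all $j$. The next lemma is a variant of
\cite[Lemma 2.5]{tv}.

\begin{lem}\label{open}
If $\mathcal P$ is stable, then the set of $g\in C(X,P)$ such that all
fibers of $f\times g$ have $\mathcal P$ is open. In particular,
$\{g:\dim(f\times g)\leq m\}$ is a $G_\delta$-set for every $m\geq0$.
\end{lem}

\begin{proof}
Let $g$ belong to the set. Since $f\times g$ is closed and $P$ is
compact, Lebesgue's covering lemma gives, for each $y\in Y$, an open
neighborhood $V_y$ and a number $\delta_y>0$ such that for every
$z\in P$ all compact subsets of
\begin{equation}\label{tube}
\{x\in f^{-1}(V_y):|g(x)-z|<\delta_y\}
\end{equation}
have $\mathcal P$. Take a locally finite partition of unity
$\{\gamma_y\}$ subordinate to $\{V_y\}$ and put
$\delta=\sum_y\delta_y\gamma_y$. Every $y'\in Y$ lies in some $V_y$ with
$\delta(y')\leq\delta_y$. Hence, for $g'\in B(g,\delta\circ f)$, each
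fiber of $f\times g'$ is contained in one of the sets \eqref{tube}.
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{tool}
Let $f\colon X\to Y$ be a perfect map with $\dim f\leq n$, where
$n\geq 2$. Then the functions $h\colon X\to\I$ with
$\dim(f\times h)\leq n-1$ form a dense $G_\delta$-subset of $C(X,\I)$.
\end{thm}

The proof requires three lemmas. The first one is used twice, here and
in Section 3. For compacta it is essentially known (see \cite{le} and
\cite[Theorem 1.8]{ll}), and the device of placing different parts of
$Y$ at different levels of a function is taken from \cite{st,ll,va}.

\begin{lem}\label{step}
Let $m\geq 0$ and suppose that the functions $h\in C(X,\I)$ with
$\dim(f\times h)\leq m$ are uniformly dense. Then the maps
$g\in C(X,\I^{m+1})$ with $f\times g$ light form a dense
$G_\delta$-set.
\end{lem}

\begin{proof}
For a function $h$ with $\dim(f\times h)\leq m$ and a non-empty open
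interval $J\subset\I$, let $G(h,J)$ be the set of all
$g\in C(X,\I^{m+1})$ such that $J\not\subset h(F)$ for every fiber $F$
of $f\times g$. It is open by Lemma~\ref{open}.

\medskip
{\em Claim. $G(h,J)$ is dense.}

\medskip
Fix $g_0$ and $\alpha$. Choose pairwise disjoint dense subsets
$D_0,\dots,D_{m+1}$ of $\I$, and let $N_i$ be the set of points of
$\I^{m+1}$ having at least one coordinate in $D_i$. A point has only
$m+1$ coordinates, so $N_0\cap\dots\cap N_{m+1}=\emptyset$.

Let $F\subset X$ be compact with $\dim F\leq m$, and fix $i$. A finite
set $S\subset D_i$ divides the cube $[\min S,\max S]^{m+1}$ into boxes,
and the $m$-skeleton of this subdivision lies in $N_i$. Compose $g_0|F$
with the nearest point retraction onto this cube and then, using
$\dim F\leq m$, push the map off the interior of each box into its
boundary. If $S$ is sufficiently dense in $\I$, the resulting map $u$ of
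$F$ into the $m$-skeleton satisfies $|u-g_0|<\alpha$. The skeleton is an
ANR, so $u$ extends to a map of a neighborhood of $F$ into $N_i$
satisfying the same inequality.

Apply this to the fibers of $f\times h$. As $f\times h$ is closed and
$\I$ is compact, each $y\in Y$ has an open neighborhood $V_y$ such that,
for all $t\in\I$ and all $i$, there is a map
$u\colon f^{-1}(V_y)\cap h^{-1}(t)\to N_i$ with $|u-g_0|<\alpha$. Let
$Y_k$ and $\mu_k$ be given by (F2) for the cover $\{V_y\}$. Choose
pairwise distinct numbers $t_{i,k}\in J$, where $0\leq i\leq m+1$ and
$k\geq1$, and put
\[
A_{i,k}=f^{-1}(Y_k)\cap h^{-1}(t_{i,k}).
\]
The set $A_{i,k}$ is the disjoint union of its relatively open subsets
$A_{i,k}\cap f^{-1}(V)$, $V\in\mu_k$. So it admits a map into $N_i$
which is $\alpha$-close to $g_0$. The sets $A_{i,k}$ are closed,
pairwise disjoint and form a locally finite family. By (F1) there is
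$g\in B(g_0,\alpha)$ with $g(A_{i,k})\subset N_i$ for all $i,k$. Given
$F=(f\times g)^{-1}(y,z)$, pick $k$ with $y\in Y_k$ and $i$ with
$z\notin N_i$. Then $F$ misses $A_{i,k}$, that is,
$t_{i,k}\notin h(F)$. The claim is proved.

\smallskip
Let $\bigcup_k\mathcal B_k$ be a base of $X$ with every $\mathcal B_k$
discrete, and choose $h_k\in C(X,\I)$ which is positive exactly on
$\bigcup\mathcal B_k$. A non-degenerate continuum $L\subset X$ meets
both some $U\in\mathcal B_k$, for a suitable $k$, and the boundary of
$U$. Thus $h_k$ is not constant on $L$. Approximating each $h_k$
uniformly by a sequence, we get a countable family $\mathcal H$ of
functions $h$ with $\dim(f\times h)\leq m$ such that on every
non-degenerate continuum some $h\in\mathcal H$ is non-constant. The
intersection of the sets $G(h,J)$, where $h\in\mathcal H$ and $J$ has
rational endpoints, is dense. For $g$ in this intersection the fibers of
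$f\times g$ are compact and contain no non-degenerate continuum, so
$f\times g$ is light. The $G_\delta$ assertion is contained in
Lemma~\ref{open}.
\end{proof}

With $m=n$ we recover the theorem of Levin \cite{le}, in the
non-compact form due to Valov \cite{va}.

\begin{cor}\label{levin}
If $\dim f\leq n$, then the maps $g\in C(X,\I^{n+1})$ with $f\times g$
light are dense.
\end{cor}

Let $\Delta=\{p\in\R^{n+1}:p_i\geq0,\ p_0+\dots+p_n=1\}$ be the standard
$n$-simplex. The assumption $n\geq2$ enters only through the following
lemma.

\begin{lem}\label{curve}
Let $n\geq2$ and let $\Omega$ be a non-empty open subset of $\Delta$.
Suppose that $C\subset X$ is closed and $(f|C)\times\chi$ is light for
some $\chi\colon C\to\I$. Then the set of all $\psi\in C(X,\Delta)$ such
that
\begin{equation}\label{miss}
\Omega\not\subset\psi\big(C\cap f^{-1}(y)\big)\quad\text{for every }y\in Y
\end{equation}
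is open and dense.
\end{lem}

\begin{proof}
Let $\psi$ satisfy \eqref{miss}. As $f$ is perfect, for each $y$ there
are $p^y\in\Omega$, $\delta_y>0$ and an open neighborhood $V_y$ of $y$
with $|\psi-p^y|>\delta_y$ on $C\cap f^{-1}(V_y)$. Define $\delta$ as in
the proof of Lemma~\ref{open}. Then every member of
$B(\psi,\delta\circ f)$ satisfies \eqref{miss}, so the set is open.

To prove density, fix $\psi^0\in C(X,\Delta)$ and $\alpha$, and put
$\lambda=(f|C)\times\chi$. Each fiber of $\lambda$ is a compactum of
dimension $\leq0$. Hence it has a neighborhood in $C$ on which $\psi^0$
is $\alpha$-close to a locally constant map into $\Delta$ with finitely
many values. Therefore, for every $y\in Y$ there are an open
neighborhood $V_y$, a finite open cover $\mathcal T_y$ of $\I$, and
locally constant finite-valued maps
\[
c_{y,T}\colon\lambda^{-1}(V_y\times T)\to\Delta,\qquad
|c_{y,T}-\psi^0|<\alpha,\qquad T\in\mathcal T_y.
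\]
Let $\{\gamma_y\}$ be a locally finite partition of unity on $Y$ with
$\operatorname{supp}\gamma_y\subset V_y$. For each $y$ let
$\{\beta_{y,T}:T\in\mathcal T_y\}$ be a Lipschitz partition of unity on
$\I$ with $\operatorname{supp}\beta_{y,T}\subset T$. Put $c_{y,T}=0$
outside its domain and define
\[
\psi(x)=\sum_{y,T}\gamma_y(f(x))\,\beta_{y,T}(\chi(x))\,c_{y,T}(x),
\qquad x\in C.
\]
This is a continuous map of $C$ into $\Delta$, and
$|\psi-\psi^0|<\alpha$ by convexity. Extend it to a member of
$B(\psi^0,\alpha)$.

Fix $y'\in Y$. The set $\psi(C\cap f^{-1}(y'))$ is covered by the images
of the Lipschitz curves
\[
t\mapsto\sum_{y,T}\gamma_y(y')\,\beta_{y,T}(t)\,v_{y,T},\qquad t\in\I,
\]
where each $v_{y,T}$ is one of the finitely many values of $c_{y,T}$.
Only finitely many $\gamma_y(y')$ are non-zero, so there are finitely
many such curves. Their union has Hausdorff dimension at most $1$ and
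cannot contain $\Omega$, because $n\geq2$.
\end{proof}

Locally over $Y$ it is easy to find a closed set which splits into small
pieces and whose removal lowers the order of a given cover of the
fibers. The point of the next lemma is that these sets can be made
pairwise disjoint.

\begin{lem}\label{disjoint}
Let $\dim f\leq n$, where $n\geq2$, and let $\omega$ be an open cover of
$X$. Then there are a locally finite sequence of closed sets
$Y_k\subset Y$, covering each point of $Y$ at least twice, and pairwise
disjoint closed sets $C_k\subset f^{-1}(Y_k)$ such that:
\begin{itemize}
\item[(i)] $C_k$ is covered by a disjoint open family refining $\omega$;
\item[(ii)] for each $y\in Y_k$, the set $f^{-1}(y)\setminus C_k$ is
covered by a family of open subsets of $X$ which refines $\omega$ and
has order $\leq n$.
\end{itemize}
\end{lem}

\begin{proof}
A fiber $f^{-1}(y)$ is the union of $n+1$ sets of dimension $\leq0$. By
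(F3) it is covered by $n+1$ disjoint open families in $X$ refining
$\omega$, and these cover $f^{-1}(V_y)$ for some open neighborhood $V_y$
of $y$. Apply (F2) to $\{V_y\}$. For each $V\in\mu_k$ choose $y$ with
$V\subset V_y$ and intersect the corresponding families with
$f^{-1}(V)$. Taking the union over $V\in\mu_k$, we obtain disjoint open
families $\mathcal W_{k,0},\dots,\mathcal W_{k,n}$ refining $\omega$
whose unions $O_{k,0},\dots,O_{k,n}$ cover $f^{-1}(Y_k)$. After listing
every $Y_k$ twice, each point of $Y$ is covered at least twice. Put
\[
c=\frac1{2n+2},\qquad\Omega=\{p\in\Delta:p_i>c\text{ for all }i\}.
\]

We construct the sets $C_k$ by induction, with one more requirement:
\begin{itemize}
\item[(iii)] $(f\times\chi_k)|C_k$ is light for some
$\chi_k\colon X\to\I$.
\end{itemize}
Suppose that $C_j$ has been constructed for $j<k$, and let
$C=\bigcup_{j<k}C_j$ (so $C=\emptyset$ if $k=1$). These sets are
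disjoint, so the functions $\chi_j|C_j$ combine into a function $\chi$
on $C$ with $(f|C)\times\chi$ light.

A partition of unity on $f^{-1}(Y_k)$ subordinate to
$O_{k,0},\dots,O_{k,n}$ extends to a map $\psi^0\colon X\to\Delta$.
Every $\psi=(\psi_0,\dots,\psi_n)\in B(\psi^0,c)$ satisfies
\begin{equation}\label{sub}
f^{-1}(Y_k)\cap\{x:\psi_i(x)>c\}\subset O_{k,i},\qquad i=0,\dots,n.
\end{equation}
By Lemma~\ref{curve}, there is a non-empty open subset of $C(X,\Delta)$
whose members satisfy both \eqref{miss} and \eqref{sub}. Since
$\Delta\times\I$ is homeomorphic to $\I^{n+1}$, Corollary~\ref{levin}
provides a map $\psi$ in this open set and $\chi_k\colon X\to\I$ such
that $f\times\psi\times\chi_k$ is light.

Let $\{p^s:s\geq1\}$ be dense in $\Omega$. The sets
$\psi(C\cap f^{-1}(y))$ are compact, so by \eqref{miss} each of them
misses some $p^s$. In other words, the open sets
$Y\setminus f(C\cap\psi^{-1}(p^s))$ cover $Y$. Shrink them to a locally
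finite closed cover $\{H_s\}$ and put
\[
C_k=\bigcup_{s\geq1}\big(f^{-1}(Y_k\cap H_s)\cap\psi^{-1}(p^s)\big).
\]
This set is closed and disjoint from $C$. By \eqref{sub} it lies in
$O_{k,0}$, which gives (i). Each fiber of $(f\times\chi_k)|C_k$ is
contained in a finite union of fibers of $f\times\psi\times\chi_k$,
which gives (iii).

To check (ii), let $y\in Y_k$, choose $s$ with $y\in H_s$ and write
$p=p^s$. Consider the open sets $G_i=\{x:\psi_i(x)>p_i\}$,
$0\leq i\leq n$. The coordinates of $\psi(x)$ and those of $p$ both add
up to $1$. Hence the sets $G_i$ have empty intersection and cover
$X\setminus\psi^{-1}(p)$. In particular they cover
$f^{-1}(y)\setminus C_k$, and $G_i\cap f^{-1}(y)\subset O_{k,i}$ by
\eqref{sub}. So the family
$\{G_i\cap W:W\in\mathcal W_{k,i},\ 0\leq i\leq n\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tool}]
By Lemma~\ref{open} and the Baire property it suffices, given
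$\varepsilon>0$, $h_0\in C(X,\I)$ and $\alpha$, to find
$h\in B(h_0,\alpha)$ such that all fibers of $f\times h$ have
$\mathcal P(n-1,\varepsilon)$.

Let $\omega$ consist of all open sets $W\subset X$ of diameter
$<\varepsilon$ for which there is a non-empty open interval
$J_W\subset\I$ with $|h_0(x)-t|<\alpha(x)$ for all $x\in W$ and
$t\in J_W$. This is a cover of $X$. Take $Y_k$ and $C_k$ from
Lemma~\ref{disjoint}, and pairwise disjoint dense sets
$D_1,D_2,\dots\subset\I$. By (i) there is a locally constant function
$C_k\to D_k$ which is $\alpha$-close to $h_0$. The closed sets $C_k$ are
pairwise disjoint and form a locally finite family, so (F1) gives
$h\in B(h_0,\alpha)$ with $h(C_k)\subset D_k$ for all $k$.

Let $(y,t)\in Y\times\I$. The point $y$ lies in at least two of the sets
$Y_k$, while $t$ lies in at most one $D_k$. Choose $k$ with $y\in Y_k$
and $t\notin D_k$. Then
$(f\times h)^{-1}(y,t)\subset f^{-1}(y)\setminus C_k$, and by (ii) this
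fiber has $\mathcal P(n-1,\varepsilon)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 1.3}

If $f$ is perfect, Theorem~\ref{tool} shows that the hypothesis of
Lemma~\ref{step} holds with $m=n-1$. Hence $\mathcal G$ is a dense
$G_\delta$-subset of $C(X,\I^n)$. The other cases are reduced to this
one by the arguments of \cite[Section 3]{tv}, which we recall.

Suppose that $X=\bigcup_iX_i$, where the sets $X_i$ are closed and the
maps $f|X_i$ are perfect. The restriction maps
$C(X,\I^n)\to C(X_i,\I^n)$ are continuous and, by (F1), open. So for
each $i$ the maps $g$ with $(f\times g)|X_i$ light form a dense
$G_\delta$-set. By the countable sum theorem the intersection of these
sets is $\mathcal G$.

Now let $f$ be closed, and let $X_0$ be the complement of the union of
the interiors of the fibers of $f$. By Va\u{\i}n\v{s}te\u{\i}n's lemma
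the boundaries of the fibers are compact, so $f|X_0$ is perfect. The
open set $X\setminus X_0$ is a topological sum of subsets of fibers.
Hence it is the union of closed sets $X_1,X_2,\dots\subset X$ of
dimension $\leq n$. By the perfect case and (F1), every map $X\to\I^n$
is uniformly approximated by maps $g_1$ with $(f\times g_1)|X_0$ light.
Fix such a $g_1$ and give
\[
H=\{g\in C(X,\I^n):g|X_0=g_1|X_0\}
\]
the uniform metric, which is complete. By Kat\v{e}tov's theorem
\cite{ka}, if $M$ is metrizable and $\dim M\leq n$, then $C(M,\I^n)$
with the uniform metric contains a dense $G_\delta$-set of light maps.
For $i\geq1$ the restriction map $H\to C(X_i,\I^n)$ is continuous and
open for the uniform metrics; for openness, apply (F1) to the disjoint
union $X_0\cup X_i$. Therefore the maps $g\in H$ which are light on
every $X_i$, $i\geq1$, are dense in $H$. They belong to $\mathcal G$ by
the countable sum theorem, so $\mathcal G$ is uniformly dense. \qed

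%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 1.4}

The deduction follows \cite[Section 4]{tv} and rests on two known facts.
First, a metrizable space of dimension $\leq m$ contains an
$F_\sigma$-set of dimension $\leq m-1$ whose complement has dimension
$\leq0$. Second, for every metrizable $Y$ there is an $F_\sigma$-set
$S\subset Y\times\I^n$ with $\dim S\leq n-1$ and
$\dim((\{y\}\times\I^n)\setminus S)\leq0$ for all $y\in Y$. This is
\cite[Lemma 4.1]{tv}, the compact case being due to Sternfeld \cite{st}.

As in Section 3, $X$ is the union of countably many closed sets $X_i$
such that, for each $i$, either $\dim X_i\leq n$ or $f|X_i$ is perfect.
In both cases there is an $F_\sigma$-set $H_i\subset X_i$ with
$\dim H_i\leq n-1$ and $f|(X_i\setminus H_i)$ light. In the former case
this is the first fact. In the latter, Theorem~\ref{main1} gives
$g_i\colon X_i\to\I^n$ such that $(f|X_i)\times g_i$ is light. We let
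$H_i$ be the preimage of $S$ under this perfect map, and both estimates
follow from the Hurewicz theorem on dimension-lowering closed maps. By
the countable sum theorem, $A_{n-1}=\bigcup_iH_i$ has the required
properties.

Finally, the first fact yields $F_\sigma$-sets
$A_{n-1}\supset A_{n-2}\supset\dots\supset A_0$ with $\dim A_k\leq k$
and $\dim(A_{k+1}\setminus A_k)\leq0$. Each set $f^{-1}(y)\setminus A_k$
is a union of $n-k$ sets of dimension $\leq0$, so its dimension is at
most $n-k-1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 1.5}

Condition (a) implies (b) and (c) by Theorems~\ref{tv1} and~\ref{tv2}.
For the converse, fix a sequence of open covers of $Y$. We shall build
from it a perfect $1$-dimensional surjection $f\colon X\to Y$, and show
that if this one map satisfies the conclusion of (b) or (c), then the
covers have disjoint open refining families which together cover $Y$.

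The fibers of $f$ are obtained by repeatedly replacing triangles with
other $2$-complexes, as in Pontryagin's classical construction of his
surfaces. In the simplest case the new complex is, up to homotopy, a
torus in which one circle or the other may be killed, depending on $y$.
This choice was suggested by Gromov's sweep-outs of $3$-manifolds by
surfaces that are close to graphs \cite{gr}; see also \cite{bb}.

We need one more remark on covers.
\begin{itemize}
\item[(F4)] If $W_1\subset W_2\subset\cdots$ is an open cover of $Y$,
then there is a closed cover $\{R_l\}$ with $R_l\subset W_l$ such that
both $\{R_l:l\text{ odd}\}$ and $\{R_l:l\text{ even}\}$ are discrete.
\end{itemize}
Indeed, take a locally finite partition of unity $\{\theta_l\}$
subordinate to $\{W_l\}$, and let $R_l$ be the preimage of $[l-1,l]$
under $\sum_ii\theta_i$.

\medskip
{\em The complexes $K_l$.}
For $r\geq1$ let $G_r$ be the $2$-complex whose $1$-skeleton is a wedge
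of circles $w,z_1,\dots,z_r$ and which has one $2$-cell for each of the
relations
\[
w=z_1z_2\cdots z_r,\qquad z_iz_j=z_jz_i\ \ (i<j),\qquad
z_j=1\ \ (1\leq j\leq r).
\]
The cell of the relation $z_j=1$ is called the $j$th \emph{cap}.
Triangulate $G_r$ so that the closed cells are subcomplexes, each circle
consists of three edges, and each triangle has a vertex in the interior
of a $2$-cell.

Let $K_0$ be a single triangle $\sigma_0$. Given $K_l$, take its
$1$-skeleton and, for every triangle $\sigma$ of $K_l$ and every
$r\geq1$, attach a copy $G_{\sigma,r}$ of $G_r$ by identifying $w$ with
$\partial\sigma$. Call the resulting simplicial complex $K_{l+1}'$, and
let $K_{l+1}$ be its barycentric subdivision. Let
$p_l\colon K_{l+1}\to K_l$ be the map which is simplicial on
$K_{l+1}'$, is the identity on the $1$-skeleton of $K_l$, and sends the
remaining vertices of $G_{\sigma,r}$ to a vertex of $\sigma$. Thus
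$p_l(G_{\sigma,r})\subset\sigma$.

Each $K_l$ is a countable complex, and we give it the $\ell^1$-metric in
barycentric coordinates. The map $p_l$ is affine on simplices, so it is
the restriction of a linear operator of norm one and is continuous.
Barycentric subdivision of a triangle reduces the diameter of any affine
image by a factor of at least $3/2$. By induction on $l$, for $i<l$ and
every triangle $\sigma$ of $K_l$ we get
\begin{equation}\label{mesh}
\diam\,p_ip_{i+1}\cdots p_{l-1}(\sigma)\leq2\,(2/3)^{l-i}.
\end{equation}

\medskip
{\em The map $f$.}
The set $\Sigma$ of all triangles of all the complexes $K_l$ is
countably infinite. So we may re-index the given covers of $Y$ as
$\omega^\sigma_{a,b}$, where $\sigma\in\Sigma$ and $a,b\in\{0,1\}$. For
each $\sigma$ choose an open cover $\bigcup_{j\geq1}\mu^\sigma_j$ of $Y$
which refines all four covers $\omega^\sigma_{a,b}$ and has every family
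$\mu^\sigma_j$ disjoint. Put $U^\sigma_j=\bigcup\mu^\sigma_j$. Let
$\{P^\sigma_r:r\geq1\}$ be a closed cover of $Y$, as in (F4), with
\[
P^\sigma_r\subset U^\sigma_1\cup\dots\cup U^\sigma_r.
\]

We assign to each $\sigma\in\Sigma$ a closed set $Y_\sigma\subset Y$.
Put $Y_{\sigma_0}=Y$. A triangle $\tau$ of $K_{l+1}$ lies in exactly one
closed $2$-cell of exactly one $G_{\sigma,r}$, and we put
\[
Y_\tau=
\begin{cases}
(Y_\sigma\cap P^\sigma_r)\setminus U^\sigma_j
 &\text{if this cell is the $j$th cap,}\\
Y_\sigma\cap P^\sigma_r&\text{if this cell is not a cap.}
\end{cases}
\]
By induction, for each $l$ the family of the sets $Y_\sigma$, indexed by
the triangles of $K_l$, is locally finite. Let $K_l(y)$ be the union of
the triangles $\sigma$ of $K_l$ with $y\in Y_\sigma$. It is a finite
complex.

For $y\in Y_\sigma\cap P^\sigma_r$ let $G_{\sigma,r}(y)$ be
$G_{\sigma,r}$ with the $j$th open cap removed for every $j\leq r$ such
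that $y\in U^\sigma_j$. At least one cap is removed. The complex
$K_{l+1}(y)$ is the union of the complexes $G_{\sigma,r}(y)$ over all
triangles $\sigma$ of $K_l(y)$ and all $r$ with $y\in P^\sigma_r$, and
every such $\sigma$ occurs. It follows that
$p_l(K_{l+1}(y))\subset K_l(y)$ and that the $1$-skeleta increase:
\begin{equation}\label{skel}
\partial\sigma_0=K_0(y)^{(1)}\subset K_1(y)^{(1)}\subset
K_2(y)^{(1)}\subset\cdots.
\end{equation}

Let $M=\prod_{l\geq0}K_l$, a separable metrizable space, and define
\begin{align*}
X_l&=\{(y,x)\in Y\times K_l:x\in K_l(y)\},\\
T&=\{(y,(x_i))\in Y\times M:x_i\in K_i(y)\text{ for all }i\},\\
T_l&=\{(y,(x_i))\in T:x_i=p_i(x_{i+1})\text{ for all }i<l\},
\qquad X=\bigcap_lT_l.
\end{align*}
The set $X_l$ is the union of the sets $Y_\sigma\times\sigma$, so by
local finiteness its projection to $Y$ is perfect. The projection
$\pi\colon T\to Y$ is the fiber product of these maps and is therefore
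perfect too. The sets $T_l$ are closed in $T$, so $f=\pi|X$ is perfect.

\begin{lem}\label{onedim}
Every fiber of $f$ has dimension $1$.
\end{lem}

\begin{proof}
The fiber $f^{-1}(y)$ is the inverse limit of the complexes $K_l(y)$. By
\eqref{skel} it contains a copy of the circle $\partial\sigma_0$.

Each $G_{\sigma,r}(y)$ retracts onto $w=\partial\sigma$. Indeed, choose
$j$ such that the $j$th cap has been removed, map $z_j$ once around $w$,
and map the other circles $z_i$ to the base point. All remaining
relations are respected, so this map extends over the remaining
$2$-cells. Together these retractions give a map
$K_{l+1}(y)\to K_l(y)^{(1)}$. If two points of $f^{-1}(y)$ have the same
image under the composition
\[
f^{-1}(y)\to K_{l+1}(y)\to K_l(y)^{(1)},
\]
then their $l$th coordinates lie in intersecting triangles of $K_l$. By
\eqref{mesh}, their $i$th coordinates are within $4(2/3)^{l-i}$ of each
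other for $i<l$. So the compactum $f^{-1}(y)$ admits maps into finite
graphs with arbitrarily small fibers, and $\dim f^{-1}(y)\leq1$.
\end{proof}

Next we reduce (c) to (b). For compacta this implication is known
\cite{le,st}.

\begin{lem}\label{ctob}
If $X$ contains an $F_\sigma$-set $A$ with $\dim A\leq0$ and
$f|(X\setminus A)$ light, then $f\times g$ is light for some
$g\colon X\to\I$.
\end{lem}

\begin{proof}
Write $A$ as the union of an increasing sequence of closed sets $A_i$.
Let $\mathcal G_i$ consist of all $g\in C(X,\I)$ such that, for every
fiber $F$ of $f\times g$, the projection of $F\cap A_i$ to $M$ has
diameter $<1/i$. This is a stable property of $F$, so $\mathcal G_i$ is
open.

Take a countable open cover $\{M_j\}$ of $M$ by sets of diameter $<1/i$
and pairwise disjoint dense sets $D_j\subset\I$. Let $g_0$ and $\alpha$
be given. Since $\dim A_i\leq0$, the set $A_i$ splits into disjoint
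relatively open sets $W$ such that $W\subset Y\times M_j$ for some
$j=j(W)$ and $g_0|W$ is $\alpha$-close to a constant from $D_{j(W)}$.
Extend this locally constant function to $g\in B(g_0,\alpha)$. Every
level set of $g|A_i$ lies in a single set $Y\times M_j$, so
$g\in\mathcal G_i$. Thus $\mathcal G_i$ is dense.

If $g\in\bigcap_i\mathcal G_i$, each fiber $F$ of $f\times g$ meets $A$
in at most one point. As $\dim(F\setminus A)\leq0$, the countable sum
theorem gives $\dim F\leq0$.
\end{proof}

From now on we assume that $g\colon X\to\I$ is given and $f\times g$ is
light. Let $S_0,S_1,S_2$ be the sides of $\sigma_0$, where $S_i$ is the
side on which the $i$th barycentric coordinate vanishes. By \eqref{skel}
they are subsets of every $K_l(y)$.

\begin{lem}\label{finite}
There are functions $g_l\colon X_l\to\I$ and an open cover
$W_1\subset W_2\subset\cdots$ of $Y$ such that, for $y\in W_l$, no
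component of a level set of $g_l(y,\cdot)\colon K_l(y)\to\I$ meets all
three sides $S_0,S_1,S_2$.
\end{lem}

\begin{proof}
Extend $g$ to a function $g\colon T\to\I$. The three closed sets
$\widehat S_k=\{(y,(x_i))\in T:x_0\in S_k\}$ have empty intersection.
Let $W_l$ be the interior of the set of all $y$ such that, for every
$t\in\I$, no connected subset of $T_l\cap(\pi\times g)^{-1}(y,t)$ meets
all of them. These open sets increase with $l$.

Fix $(y,t)$. The compactum $X\cap(\pi\times g)^{-1}(y,t)$ has dimension
$\leq0$. So it lies in the union $O$ of a disjoint open family in $T$
each member of which misses some $\widehat S_k$. No connected subset of
$O$ meets all three sets $\widehat S_k$. By compactness,
$T_l\cap(\pi\times g)^{-1}(y,t)\subset O$ for some $l$. As $\pi\times g$
is closed, this inclusion persists for all $(y',t')$ near $(y,t)$.
Compactness of $\I$ now shows that $y$ belongs to some $W_l$.

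Let $v$ be a vertex of $\sigma_0$. Define $e_l\colon X_l\to T_l$ by
$e_l(y,x)=(y,(x_i))$, where $x_l=x$, $x_i=p_i(x_{i+1})$ for $i<l$, and
$x_i=v$ for $i>l$. Then $e_l(\{y\}\times S_k)\subset\widehat S_k$, and
$g_l=g\circ e_l$ has the required property.
\end{proof}

Fix $l\geq1$ for the next two lemmas. The map $X_l\to Y\times\I$,
$(y,x)\mapsto(y,g_l(y,x))$, is perfect. By the monotone-light
factorization theorem \cite[Theorem 6.2.22]{e1}, it is the composition
of a perfect surjection $q\colon X_l\to Z$ with connected fibers and a
perfect light map $Z\to Y\times\I$. The space $Z$ is metrizable, being a
perfect image of $X_l$. Let $Z_y$ be the fiber over $y$ of the perfect
map $Z\to Y$, and let $q_y=q(y,\cdot)\colon K_l(y)\to Z_y$. The
compactum $Z_y$ has a light map into $\I$, so $\dim Z_y\leq1$.

By a \emph{$y$-test} we mean a map
$\varphi=\rho\circ q_y\colon K_l(y)\to\Lambda$, where $\Lambda$ is a
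finite graph and $\rho\colon Z_y\to\Lambda$ is any map. A test
\emph{kills} a loop if the image of the loop is null-homotopic. A loop
in $K_l(y)$ is \emph{$y$-essential} if some $y$-test does not kill it.

\begin{lem}\label{tests}
Tests have the following properties.
\begin{itemize}
\item[(i)] If $y\in W_l$, then $\partial\sigma_0$ is $y$-essential.
\item[(ii)] Given $y$-tests $\varphi_1,\dots,\varphi_s$, there is a
$y$-test $\varphi$ such that every loop killed by $\varphi$ is killed by
each $\varphi_i$.
\item[(iii)] Let $\varphi$ be a $y$-test and $\Gamma$ a subcomplex of
$K_l(y)$. If $y'$ is sufficiently close to $y$ and
$\Gamma\subset K_l(y')$, then there is a $y'$-test $\varphi'$ into the
same graph with $\varphi'|\Gamma$ homotopic to $\varphi|\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{finite} the three compact sets $q_y(S_i)$ have empty
intersection. The barycentric coordinates
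\[
\rho_i(z)=\frac{d(z,q_y(S_i))}{\sum_{k=0}^2d(z,q_y(S_k))},\qquad i=0,1,2,
\]
define a map $\rho\colon q_y(\partial\sigma_0)\to\partial\sigma_0$.
Since $\dim Z_y\leq1$, it extends to a map
$\rho\colon Z_y\to\partial\sigma_0$. The test $\rho\circ q_y$ maps each
side $S_i$ into itself. Hence its restriction to $\partial\sigma_0$ is
homotopic to the identity.

(ii) Let $\varphi_i=\rho_i\circ q_y$. The map $(\rho_1,\dots,\rho_s)$ of
$Z_y$ into a compact polyhedron factors, up to homotopy, through a
canonical map $\rho$ into the nerve of any sufficiently fine finite open
cover of $Z_y$. We can choose the cover of order $\leq2$, and then
$\varphi=\rho\circ q_y$ is the required test.

(iii) Let $\varphi=\rho\circ q_y$, and extend $\rho$ over a neighborhood
of $Z_y$ in $Z$. This neighborhood contains $Z_{y'}$ for $y'$ close to
$y$, because $Z\to Y$ is closed. Put $\varphi'=\rho\circ q_{y'}$. Since
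$q$ is continuous and $\Gamma$ is compact, $\varphi'|\Gamma$ tends
uniformly to $\varphi|\Gamma$ as $y'$ tends to $y$ through points with
$\Gamma\subset K_l(y')$. Sufficiently close maps into a finite graph are
homotopic.
\end{proof}

Let $\sigma$ be a triangle of $K_k$ with $k<l$, and let $r\geq1$. Denote
by $E(\sigma,l,r)$ the set of all $y\in Y_\sigma\cap P^\sigma_r$ such
that $\partial\sigma$ is $y$-essential, but no triangle of $K_{k+1}$
contained in $G_{\sigma,r}(y)$ has $y$-essential boundary. All these
loops lie in $K_l(y)$ by \eqref{skel}. So does the wedge $\Gamma$ of the
circles $w=\partial\sigma,z_1,\dots,z_r$ of $G_{\sigma,r}$. For
$y\in E(\sigma,l,r)$ put
\[
J(y)=\{j\leq r:z_j\text{ is $y$-essential}\}.
\]

\begin{lem}\label{label}
For $y\in E(\sigma,l,r)$ the set $J(y)$ is non-empty, and
$y\in U^\sigma_j$ for every $j\in J(y)$. The function $y\mapsto J(y)$ is
locally constant on $E(\sigma,l,r)$.
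\end{lem}

\begin{proof}
Let $y\in E(\sigma,l,r)$. A $y$-test $\varphi$ into a graph $\Lambda$
induces a homomorphism $\varphi_*$ from $\pi_1(\Gamma)$ to the free
group $\pi_1(\Lambda)$. The test kills the boundary of each triangle of
$G_{\sigma,r}(y)$. So its restriction to the simplicial $1$-skeleton of
$G_{\sigma,r}(y)$ extends over $G_{\sigma,r}(y)$. Consequently, for
\emph{every} $y$-test $\varphi$, the elements $\varphi_*(z_j)$ commute
with each other, their product is $\varphi_*(w)$, and $\varphi_*(z_j)=1$
whenever $y\notin U^\sigma_j$. As $w$ is $y$-essential, the first two
assertions follow.

By Lemma~\ref{tests}(ii), there is a $y$-test $\varphi$ which kills
neither $w$ nor any $z_j$ with $j\in J(y)$. Let $y'\in E(\sigma,l,r)$ be
so close to $y$ that Lemma~\ref{tests}(iii) gives a $y'$-test $\varphi'$
with $\ker\varphi'_*=\ker\varphi_*$. Then $J(y)\subset J(y')$.

Conversely, let $j\in J(y')$. By Lemma~\ref{tests}(ii) there is a
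$y'$-test $\varphi''$ with $\varphi''_*(z_j)\neq1$ and
$\ker\varphi''_*\subset\ker\varphi'_*$. By the first paragraph, applied
to $y'$, the elements $\varphi''_*(w)$ and $\varphi''_*(z_j)$ commute.
They belong to a free group, so $\varphi''_*(w)=u^s$ and
$\varphi''_*(z_j)=u^t$ for some element $u$ and integers $s,t$, where
$t\neq0$. Hence $w^tz_j^{-s}\in\ker\varphi''_*\subset\ker\varphi_*$,
that is,
\[
\varphi_*(z_j)^s=\varphi_*(w)^t.
\]
The right-hand side is non-trivial, because $\varphi_*(w)\neq1$ and free
groups have no torsion. So $\varphi_*(z_j)\neq1$ and $j\in J(y)$.
\end{proof}

We can now finish the proof of Theorem~\ref{main3}. Let $\{R_l\}$ be
given by (F4) for the cover $\{W_l\}$ of Lemma~\ref{finite}. We claim
that the sets $R_l\cap E(\sigma,l,r)$ cover $Y$. Let $y\in R_l$, and use
the tests defined for this $l$. Consider all triangles of
$K_0(y),\dots,K_l(y)$ with $y$-essential boundary. By
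Lemma~\ref{tests}(i), $\sigma_0$ is one of them. None of them is a
triangle of $K_l(y)$, since tests are defined on the whole of $K_l(y)$.
Choose such a triangle $\sigma$ of $K_k(y)$ with $k$ maximal, so that
$k<l$, and choose $r$ with $y\in P^\sigma_r$. Then
$y\in E(\sigma,l,r)$, as claimed.

For a triangle $\sigma$ of $K_k$ and $a,b\in\{0,1\}$ put
\[
E^\sigma_{a,b}=\bigcup\{R_l\cap E(\sigma,l,r):
l>k,\ l\equiv a,\ r\equiv b\ (\mathrm{mod}\ 2)\}.
\]
These sets cover $Y$. The sets $R_l\cap P^\sigma_r$ with $l\equiv a$ and
$r\equiv b$ form a discrete family, so the terms of the above union are
pairwise disjoint and open in $E^\sigma_{a,b}$. By Lemma~\ref{label},
the formula $j(y)=\min J(y)$, applied on each term, defines a locally
constant function on $E^\sigma_{a,b}$ with $y\in U^\sigma_{j(y)}$. The
sets
\[
\{y\in E^\sigma_{a,b}:j(y)=j\}\cap V,\qquad j\geq1,\ V\in\mu^\sigma_j,
\]
therefore form a disjoint relatively open cover of $E^\sigma_{a,b}$
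refining $\omega^\sigma_{a,b}$. By (F3), $E^\sigma_{a,b}$ is covered by
a disjoint family of open subsets of $Y$ refining
$\omega^\sigma_{a,b}$. We have found one such family for each of the
given covers, and together they cover $Y$. The sequence of covers was
arbitrary, so each of (b) and (c) implies (a). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some applications}

We begin with the compact counterexample promised in the introduction.

\begin{cor}\label{cube}
There is a map $f$ of a metric compactum $X$ onto the Hilbert cube, with
all fibers $1$-dimensional, such that $\dim(f\times g)=1$ for every
$g\colon X\to\I$, and $\dim f|(X\setminus A)=1$ for every
$0$-dimensional $\sigma$-compact set $A\subset X$.
\end{cor}

\begin{proof}
The Hilbert cube is strongly infinite-dimensional, so it is not a
$C$-space \cite[Theorem 6.3.10]{e2}. Apply the construction of Section 5
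to a sequence of covers witnessing this. The space $X$ is compact
because $f$ is perfect.
\end{proof}

For a perfect map $f\colon X\to Y$ with $X\neq\emptyset$, let
$\dim_\triangle f$ be the least $k$ such that $f\times g$ is light for
some $g\colon X\to\I^k$. This is the invariant in terms of which the
fiberwise general position theorems of Banakh and Valov \cite{bv} are
stated. The Hurewicz theorem gives $\dim f\leq\dim_\triangle f$. Hence
Theorem~\ref{main1} and Corollaries~\ref{levin} and~\ref{cube} yield the
following.

\begin{cor}
Let $f$ be a perfect finite-dimensional map of metrizable spaces. If
$\dim f\neq1$, then $\dim_\triangle f=\dim f$. If $\dim f=1$, then
$\dim_\triangle f$ equals $1$ or $2$, and both values occur for maps of
compacta.
\end{cor}

Theorem~\ref{main1} also covers cubes of intermediate dimension.

\begin{cor}
Let $f\colon X\to Y$ be perfect with $\dim f\leq n$, where $n\geq2$, and
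let $1\leq k\leq n$. Then the maps $g\colon X\to\I^k$ with
$\dim(f\times g)\leq n-k$ form a dense $G_\delta$-subset of
$C(X,\I^k)$.
\end{cor}

\begin{proof}
The set is $G_\delta$ by Lemma~\ref{open}. Suppose that
$(g,g')\colon X\to\I^k\times\I^{n-k}$ and $f\times g\times g'$ is light.
Then $g'$ is light on each of the compact fibers of $f\times g$, so
these have dimension $\leq n-k$. Such pairs $(g,g')$ are dense by
Theorem~\ref{main1}.
\end{proof}

Following Uspenskij \cite{us}, a map $f\colon X\to Y$ of compacta
\emph{admits approximation by $n$-dimensional simplicial maps} if for
every $\varepsilon>0$ there are $\varepsilon$-maps
$\kappa_X\colon X\to K$ and $\kappa_Y\colon Y\to L$ into polyhedra and a
simplicial map $p\colon K\to L$ with $\dim p\leq n$ and
$p\circ\kappa_X=\kappa_Y\circ f$. Uspenskij asked whether every
$n$-dimensional map of compacta has this property, and conjectured that
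the answer is negative in general. Turygin \cite[Theorem 1.4]{tu} proved
that a map of metric compacta has the property if and only if
$f\times g$ is light for some $g\colon X\to\I^n$. So
Theorem~\ref{main1} and Corollary~\ref{cube} give the full answer for
metric compacta.

\begin{cor}
For $n\geq2$, every $n$-dimensional map of metric compacta admits
approximation by $n$-dimensional simplicial maps. For $n=1$ this is
false.
\end{cor}

Our last application concerns extensional dimension. For compacta,
$\e X\leq\e Z$ means that every $CW$-complex which is an absolute
extensor for $Z$ is also one for $X$. Dranishnikov and Uspenskij
\cite{du} showed that this holds whenever there is a light map $X\to Z$.
Combining their theorem with Theorem~\ref{main1}, we remove the
hypothesis on $Y$ from the compact metric case of
\cite[Theorem 5.1]{tv} for $n\geq2$.

\begin{cor}
If $f\colon X\to Y$ is a map of metric compacta with $\dim f\leq n$,
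where $n\geq2$, then $\e X\leq\e(Y\times\I^n)$.
\end{cor}

\end{document}
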